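\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cotor}{\mathrm{Cotor}}

\title[On the cotorsion product for spinor groups]
{On the cotorsion product of the mod $2$ cohomology of spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kameko and Mimura determined the $E_2$--term of the Rothenberg--Steenrod
spectral sequence for the mod $2$ cohomology of $B\spin(n)$ and deduced that
this spectral sequence does not collapse when $n\geq 17$. We give a short proof
of their theorem. The relations are shown to form a regular sequence by reading
them in reverse order, with no Gr\"obner bases and no separate treatment of
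small $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix an integer $n\geq 9$. All cohomology has coefficients in $\bF_2$, and we
abbreviate $\cotor_\Gamma(\bF_2,\bF_2)$ to $\cotor_\Gamma$. Write $n=8\ell+e$
with $1\leq e\leq 8$, and let $h=4\ell+\lceil\log_2 e\rceil$ be the
Hurwitz--Radon number. For an integer $c\geq 1$, put
\[
P_c(\lambda)=\prod_{k=0}^{c-1}(1-\lambda^{2^k+1})\Bigg/
\Bigl\{(1-\lambda^{2^c})\prod_{k=2}^{n}(1-\lambda^k)\Bigr\}.
\]
Quillen's description \cite{quillen} of the ring $H^*(B\spin(n))$ includes the
following.

\begin{theorem}[Quillen]\label{thm:quillen}
The Poincar\'e series of $H^*(B\spin(n))$ is $P_h(\lambda)$.
\end{theorem}

The same ring is the target of the Rothenberg--Steenrod spectral sequence
\cite{rs}, whose $E_2$--term is $\cotor_A$ for $A=H^*(\spin(n))$. This
$E_2$--term was found by Kameko and Mimura \cite{km}. To state their result,
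recall that
\[
\cotor_{H^*(SO(n))}=\bF_2[w_2,\ldots,w_n],
\]
where $w_i$ has cohomological degree $1$ and total degree $i$. This ring carries
the algebraic Steenrod squares described in Section~\ref{sec4}, for which
$\Sq^0w_{i+1}=w_{2i+1}$. We set $w_i=0$ unless $2\leq i\leq n$. Define $s$ by
$2^{s-1}<n\leq 2^s$, and put
\begin{align*}
v_k&=(\Sq^0)^kw_2=w_{2^k+1}\quad(0\leq k<s),\\
v_s&=\sum_{i+j=2^{s-1}}w_{2i+1}w_{2j},\\
v_{s+k}&=\Sq^{2^{k-1}}\cdots\Sq^2\Sq^1v_s\quad(k\geq 1).
\end{align*}
The integer $h'$ below is defined in Section~\ref{sec2}.

\begin{theorem}[Kameko--Mimura]\label{thm:main}
For $n\geq 9$, the sequence $v_0,\ldots,v_{h'-1}$ is regular, and there is an
isomorphism of graded $\bF_2$--algebras
\[
\cotor_A\cong\bF_2[w_2,\ldots,w_n]/(v_0,\ldots,v_{h'-1})\otimes\bF_2[z'],
\qquad \deg z'=2^{h'}.
\]
The Poincar\'e series of $\cotor_A$ is $P_{h'}(\lambda)$.
\end{theorem}

The integers $h$ and $h'$ compare as follows.

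\begin{proposition}[Kameko--Mimura]\label{prop:compare}
We have $h'=h$ if $9\leq n\leq 16$, and $h'<h$ if $n\geq 17$.
\end{proposition}

Together, these statements decide the question of collapse.

\begin{theorem}[Kameko--Mimura]\label{thm:collapse}
The Rothenberg--Steenrod spectral sequence for $H^*(B\spin(n))$ collapses at
$E_2$ if and only if $n\leq 16$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The only
earlier proof known to us is that of \cite{km}, where most of the work goes into
regularity. There one constructs a term order from a reordering of the
variables, shows by a case analysis that the leading monomials are pairwise
coprime, and applies Buchberger's criterion. The range $10\leq n\leq 16$ needs
a different term order. The differentials are then obtained from Singer's
theory \cite{singer} of Steenrod squares acting on the change-of-rings spectral
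sequence.

The new point here is to read the relations backwards. After some variables are
set to zero, each of $v_{h'-1},\ldots,v_{s+1}$ has a monomial whose variables
occur in none of its predecessors in this list, and $v_s$ becomes the square of
a variable on a linear section. Regularity follows at once, for all $n\geq 9$
together. For the differentials, we filter the cobar complex by the number of
occurrences of the non-primitive generator of $A$ and write down the cochains
we need.

Several ingredients are borrowed. The monomials used in Case~2 of
Proposition~\ref{prop:regular} appear among the leading monomials of \cite{km}.
Lemma~\ref{lem:new} is a variant of McCoy's theorem on zero divisors in
polynomial rings \cite{mccoy}. The filtration is of the kind introduced by May
\cite{may66}, and Lemma~\ref{lem:cochains} is the classical cochain argument
that squares commute with transgression. Once the differentials are known, the
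pages of the spectral sequence are computed as in \cite{quillen} and \cite{km}.
No result of \cite{km} is assumed.

Section~\ref{sec2} defines $h'$ and proves Proposition~\ref{prop:compare}.
Section~\ref{sec3} contains the proof of regularity. Section~\ref{sec4} lists
the standard facts about the cobar complex that we use, and Section~\ref{sec5}
proves Theorems~\ref{thm:main} and~\ref{thm:collapse}.

\section{Integers $\mu$, $r$, $h'$}\label{sec2}

Put $M=2^{s-1}$ and $N=2M-1$, so that $8\leq M<n\leq 2M$. Let
\begin{align*}
I&=\{\,i \mid 3\leq i<n,\ i\text{ is not a power of }2\,\},\\
T&=\{\,j \mid j<M,\ j\in I,\ N-j\in I\,\}.
\end{align*}
Explicitly, $T$ consists of the integers $j$ that are not powers of $2$ and
satisfy
\begin{equation}\label{eq:T}
\max(3,\,2M-n)\leq j\leq M-2.
\end{equation}
If $n=M+1$, then $T$ is empty and we put $r=0$. Otherwise $M-2\in T$, and we put
\[
\mu=\min T,\qquad r=\min\{\,k\geq 0\mid 2^k\mu\geq n\,\}.
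\]
In both cases we define
\[
h'=s+r.
\]

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For $n\leq 18$ the values are as follows.
\[
\begin{array}{c|cccccc}
n&9&10&11,12&13,\ldots,16&17&18\\ \hline
\mu&-&6&5&3&-&14\\
h'&4&5&6&7&5&6\\
h&4&5&6&7&8&9
\end{array}
\]
Let $n\geq 19$. Since $\mu\geq 3$, we have $r\leq s-1$, so $h'\leq 2s-1$. On the
other hand, $h\geq 10$ if $s=5$, and $h\geq 2^{s-2}>2s-1$ if $s\geq 6$.
\end{proof}

The definition of $h'$ in \cite{km} is phrased differently. The rest of this
section checks that it gives the same number, and is not needed for the proofs.
Let $D=\{i+1\mid i\in I,\ N-i\in I\}$. If $D$ is empty, then \cite{km} sets
$h'=s$. Otherwise let $m=\max D$, and let $t$ be the least positive integer with
$2^s-n\leq 2^t+1$. Let $\varepsilon$ be $1$ if $2^{s-t}(2^s-m)<n$, and $0$ if
not. Then \cite{km} sets $h'=2s-t+\varepsilon$.

\begin{proposition}
The two definitions of $h'$ agree.
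\end{proposition}

\begin{proof}
The sets $D$ and $T$ are empty for the same $n$. When they are not empty,
$2^s-m=\mu$ and $t\leq s-1$, and \eqref{eq:T} gives $2^{t-1}<\mu\leq 2^t+1$. In
particular $2^{s-t+1}\mu>n$. So $r=s-t+\varepsilon$ will follow from
$2^{s-t-1}\mu<n$. This is clear for $t=s-1$. For $t<s-1$, the numbers
$2^{s-t-1}$ and $2^t$ are at least $2$ and have product $M$. Their sum is
therefore at most $M/2+2<M-1$, and
\[
2^{s-t-1}\mu\leq M+2^{s-t-1}<2M-1-2^t\leq n.\qedhere
\]
\end{proof}

\section{Regular sequences}\label{sec3}

In this section all variables have degree $1$, and a \emph{form} is a
homogeneous polynomial of positive degree. Forms $p_1,\ldots,p_c$ in a
polynomial ring over a field are a regular sequence if and only if they generate
an ideal of height $c$; see \cite[Section~2.1]{bh}. So regularity depends only
on the number of forms and the radical of the ideal they generate. In particular
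the order is irrelevant, and every subsequence of a regular sequence of forms is
regular.

\begin{lemma}\label{lem:new}
Let $p_1,\ldots,p_c$ be a regular sequence of forms, where $c\geq 0$. Let $p$ be
a form having a monomial none of whose variables occurs in $p_1,\ldots,p_c$.
Then $p_1,\ldots,p_c,p$ is a regular sequence.
\end{lemma}

\begin{proof}
Let $X$ be the set of variables occurring in $p_1,\ldots,p_c$. Every minimal
prime of $(p_1,\ldots,p_c)$ is generated by forms in $X$, and so lies in the
ideal $(X)$. Since $p\notin(X)$, adjoining $p$ raises the height.
\end{proof}

Let $R=\bF_2[a_i\mid i\in I]$, and put $a_i=0$ for $i\notin I$. For $k\geq 0$,
define
\[
f_k=\sum_{0<j<M}a_{2^kj}\,a_{N-j}^{2^k}\in R.
\]
We shall see in Section~\ref{sec5} that $f_k$ is the reduction of $v_{s+k}$
modulo $v_0,\ldots,v_{s-1}$.

\begin{proposition}\label{prop:regular}
The sequence $f_0,\ldots,f_{r-1}$ is regular, and $f_k=0$ for $k\geq r$.
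\end{proposition}

\begin{proof}
The $j$th term of $f_k$ is nonzero exactly when $j\in T$ and $2^kj<n$, and
different nonzero terms are different monomials. Hence $f_k\neq 0$ if and only
if $k<r$. We may now assume $r\geq 1$, that is, $n\geq M+2$.

\smallskip
\noindent\emph{Step 1: the sequence $f_{r-1},\ldots,f_1$ is regular modulo the
variables $a_i$ with $i\leq M+1$.}
Let $1\leq k<r$. By Lemma~\ref{lem:new}, it is enough to find a nonzero term of
$f_k$ whose variables have index at least $M+2$ and occur in no $f_l$ with
$l>k$. Put $q=M/2^k$.

\emph{Case 1: $\mu>q$.} Then $2^{k+1}\mu>n$, so $f_l=0$ for all $l>k$. Take the
term with $j=\mu$. Its first index $2^k\mu$ is even and exceeds $M$, so
$M+2\leq 2^k\mu<n$. Then $M-3\in T$ by \eqref{eq:T}, so its second index $N-\mu$
is also at least $M+2$.

\emph{Case 2: $\mu\leq q$.} Then $4\leq q\leq M/2$ and $2^k\leq M/4$. Take the
term with $j=q+1$, whose indices are $M+2^k$ and $2M-q-2$. As $M\geq 8$, we have
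\[
M+2\leq M+2^k\leq 2M-q-2<N-q\leq N-\mu<n.
\]
So the term is nonzero, and both indices are at least $M+2$ and less than $N-q$.
Neither is divisible by $2^{k+1}$, the second being $2$ modulo $4$. On the other
hand, a nonzero term $a_{2^lj}a_{N-j}^{2^l}$ of $f_l$ with $l>k$ has
$2^lj<2M$, and hence $j<q$. So each index occurring in $f_l$ is divisible by
$2^{k+1}$ or greater than $N-q$. This completes Step~1.

\smallskip
\noindent\emph{Step 2: adjoining $f_0$.}
Let $L$ be the list consisting of $a_{M-2}+a_{M+1}$ and of the variables $a_i$
with $i<M$, $i\neq M-2$. Modulo $L$ we have
\[
f_0\equiv a_{M-2}a_{M+1}\equiv a_{M+1}^2.
\]
Thus the list $L,f_0$ and the list of all variables $a_i$ with $i\leq M+1$ have
the same length and generate ideals with the same radical. By Step~1, the second
list followed by $f_1,\ldots,f_{r-1}$ is regular. Therefore
$L,f_0,\ldots,f_{r-1}$ is regular, and so is its subsequence
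$f_0,\ldots,f_{r-1}$.
\end{proof}

\section{Steenrod squares and the cobar complex}\label{sec4}

Let $\Gamma$ be a connected commutative graded Hopf algebra of finite type over
$\bF_2$, with coproduct $\phi$ and reduced coproduct $\bar\phi$. Its cobar
complex $C(\Gamma)$ is the tensor algebra on the augmentation ideal, with the
derivation given by $d[x]=\sum[x'|x'']$ when $\bar\phi(x)=\sum x'\otimes x''$.
The cohomology of $C(\Gamma)$ is $\cotor_\Gamma$, and the cohomological degree
is the length of a word.

Adams \cite[p.~36]{adams} defined a product on $C(\Gamma)$ by
\begin{equation}\label{eq:cupone}
[b_1|\cdots|b_p]\smile_1[e_1|\cdots|e_l]
=\sum_{i=1}^p\,[b_1|\cdots|b_{i-1}|b_i^{(1)}e_1|\cdots|b_i^{(l)}e_l|
b_{i+1}|\cdots|b_p],
\end{equation}
where $b^{(1)}\otimes\cdots\otimes b^{(l)}$ is the iterated coproduct of $b$,
with summation understood. It satisfies
\begin{equation}\label{eq:homotopy}
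d(u\smile_1v)=du\smile_1v+u\smile_1dv+uv+vu;
\end{equation}
see also \cite[Section~4]{kadeishvili}. In particular, $\cotor_\Gamma$ is
commutative. The following is standard; see \cite[Section~11]{may70} or
\cite[A1.5]{ravenel}.

\begin{theorem}\label{thm:squares}
There are additive operations
$\Sq^i\colon\cotor^p_\Gamma\to\cotor^{p+i}_\Gamma$, natural in $\Gamma$, which
double the internal degree and satisfy the Cartan formula. On $\cotor^p_\Gamma$
we have $\Sq^i=0$ for $i>p$ and $\Sq^pu=u^2$, and $\Sq^{p-1}$ is induced by
$c\mapsto c\smile_1c$.
\end{theorem}

Write $\theta$ for the operation $\Sq^{p-1}$ on $\cotor^p_\Gamma$. By
\eqref{eq:cupone} and the Cartan formula,
\begin{equation}\label{eq:theta}
\theta[x]=[x^2]\ \text{ for primitive }x,\qquad
\theta(uv)=\theta(u)v^2+u^2\theta(v),\qquad \theta(u^2)=0.
\end{equation}
The element $v_{s+k}$ has cohomological degree $2^k+1$, so its definition reads
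$v_{s+k}=\theta^kv_s$. Its total degree is $2^{s+k}+1$.

\section{Cotorsion products}\label{sec5}

We use the known Hopf algebra structures of $H^*(SO(n))$ and
$A=H^*(\spin(n))$; see \cite{ikt} and \cite{mimuratoda}. The first has a simple
system of primitive generators $x_1,\ldots,x_{n-1}$, with $\deg x_i=i$ and
$x_i^2=x_{2i}$, where $x_i=0$ for $i\geq n$. Here $w_{i+1}=[x_i]$. Its image
$\Delta\subset A$ is the quotient obtained by setting $x_i=0$ for $i\notin I$,
and has the simple system of generators $x_i$, $i\in I$. Finally, $A$ is a free
$\Delta$--module on $1$ and an element $y$ of degree $N$ with
\begin{equation}\label{eq:coproduct}
\bar\phi(y)=\sum_{i+j=M}x_{2i}\otimes x_{2j-1}.
\end{equation}

As a coalgebra, $\Delta$ is a tensor product of exterior coalgebras. Hence
$\cotor_\Delta=R$, with $a_i=[x_i]$. The map $H^*(SO(n))\to\Delta$ induces the
surjection
\[
\pi\colon\bF_2[w_2,\ldots,w_n]\to R,\qquad \pi(w_{i+1})=a_i,
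\]
whose kernel is $(v_0,\ldots,v_{s-1})$.

\begin{lemma}\label{lem:theta}
For $k\geq 0$, we have $\theta f_k=f_{k+1}$ and $\pi(v_{s+k})=f_k$.
\end{lemma}

\begin{proof}
We have $\theta a_i=a_{2i}$ for all $i>0$. Let $0<j<M$. Then
$\theta(a_{N-j}^{2^k})=0$: for $k\geq 1$ by \eqref{eq:theta}, and for $k=0$
because $2(N-j)\geq n$. So $\theta$ takes $a_{2^kj}a_{N-j}^{2^k}$ to
$a_{2^{k+1}j}a_{N-j}^{2^{k+1}}$, which proves the first formula. Each pair
$\{j,N-j\}$ has exactly one even member, so
\[
\pi(v_s)=\sum_{i+j=M}a_{2i}a_{2j-1}=f_0.
\]
The second formula follows by the naturality of $\theta$.
\end{proof}

Let $F_p\subset C(A)$ be spanned by the words having at most $p$ entries outside
$\Delta$. Thus $F_0=C(\Delta)$ and $F_{-1}=0$. By \eqref{eq:coproduct}, we have
$\phi(A)\subset A\otimes\Delta+\Delta\otimes A$. Since $\Delta$ is a Hopf
subalgebra, it follows from this and \eqref{eq:cupone} that
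\[
dF_p\subset F_p,\qquad F_pF_l\subset F_{p+l},\qquad
F_p\smile_1F_l\subset F_{p+l}.
\]

\begin{lemma}\label{lem:cochains}
For each $k\geq 0$, there is a cochain $z_k\equiv[y]^{2^k}\pmod{F_{2^k-1}}$ such
that $dz_k$ lies in $C(\Delta)$ and represents $f_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct}, we may take $z_0=[y]$. Given $z_k$, put $c=dz_k$ and
\[
z_{k+1}=z_k^2+z_k\smile_1c.
\]
The second summand lies in $F_{2^k}$, so $z_{k+1}$ satisfies the required
congruence. By \eqref{eq:homotopy}, $dz_{k+1}=c\smile_1c$. This lies in
$C(\Delta)$ and represents $\theta f_k=f_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements $v_0,\ldots,v_{s-1}$ are distinct variables generating $\ker\pi$.
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:regular}, the sequence
$v_0,\ldots,v_{h'-1}$ is therefore regular. Putting
$R_k=R/(f_0,\ldots,f_{k-1})$, we also have
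\[
\bF_2[w_2,\ldots,w_n]/(v_0,\ldots,v_{h'-1})=R_r.
\]

Consider the multiplicative spectral sequence of the filtration $\{F_p\}$, in
which $d_\rho$ lowers filtration by $\rho$. It converges to $\cotor_A$, because
$C(A)$ is finite-dimensional in each internal degree. As
$\bar\phi(y)\in\Delta\otimes\Delta$, the associated graded complex is the cobar
complex of the coalgebra $\Delta\otimes\Lambda(y)$ with $y$ primitive. Thus
\[
E_1=R[\zeta],\qquad\zeta=[y],
\]
where $R$ has filtration $0$ and $\zeta$ has filtration $1$. All differentials
vanish on $R$. By Lemma~\ref{lem:cochains}, $\zeta^{2^k}$ survives to $E_{2^k}$
and $d_{2^k}(\zeta^{2^k})=f_k$.

We claim that $E_{2^k}=R_k[\zeta^{2^k}]$ for $0\leq k\leq r$. This holds for
$k=0$. If it holds for some $k<r$, then the homology of $d_{2^k}$ is
$R_{k+1}[\zeta^{2^{k+1}}]$, since $f_k$ is not a zero divisor in $R_k$. This
algebra is concentrated in filtrations divisible by $2^{k+1}$, so it equals
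$E_{2^{k+1}}$. The claim follows. Now $d_{2^r}(\zeta^{2^r})=f_r=0$, and later
differentials take $\zeta^{2^r}$ to negative filtration. Hence
\[
E_\infty=R_r[\zeta^{2^r}].
\]

Choose a homogeneous class $z'\in\cotor_A$ representing $\zeta^{2^r}$. Its total
degree is $2^r(N+1)=2^{h'}$. By Lemma~\ref{lem:cochains}, the map
$R\to\cotor_A$ kills every $f_k$. Since $\cotor_A$ is commutative, we obtain an
algebra homomorphism
\[
R_r\otimes\bF_2[z']\to\cotor_A.
\]
It is an isomorphism on associated graded algebras, and so is an isomorphism.
The Poincar\'e series is $P_{h'}(\lambda)$ because the $v_k$ form a regular
sequence and have total degrees $2^k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
The spectral sequence collapses at $E_2$ exactly when $\cotor_A$ and
$H^*(B\spin(n))$ have the same Poincar\'e series. By
Theorems~\ref{thm:quillen} and~\ref{thm:main}, this means $P_{h'}=P_h$. If
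$h'<h$, then $P_{h'}/P_h=1+\lambda^{2^{h'}}+\cdots\neq 1$. So the result follows
from Proposition~\ref{prop:compare}.

The same comparison covers the values $3\leq n\leq 8$, which we have excluded so
far and for which Theorem~\ref{thm:quillen} also holds. There the sum
\eqref{eq:coproduct} vanishes, so $\cotor_A=R[\zeta]$ has Poincar\'e series
$P_s$, and $s=h$.
\end{proof}

\end{document}
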